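\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assu}[thm]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon_*}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}

\begin{document}

\begin{center}
{\large\bf Finite-time blow-up for the 3D transient semiconductor equations\\
with Boltzmann statistics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that solutions of the transient van Roosbroeck system in three space dimensions can blow up in finite time. The example has Boltzmann statistics and needs no doping, no generation term and no applied voltage, so its convex free energy decreases. The permittivity and the mobilities are bounded, uniformly elliptic and independent of time, and they satisfy the elliptic regularity assumption of the local theory of Disser and Rehberg. Blow-up occurs at the parabolic rate, for an open set of initial data. The finite lifespan persists under Shockley--Read--Hall recombination and avalanche generation. The proof realizes a self-similar cascade of charge pumps inside the drift--diffusion system.
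\end{abstract}

\tableofcontents

\section{Introduction}

The drift--diffusion equations of van Roosbroeck \cite{vR} have been the basic model of charge transport in semiconductors since 1950. Their global theory goes back to Gajewski and Gr\"oger \cite{GG86,GG89} and starts from a convex free energy, which decreases when the contacts are in thermal equilibrium. In two space dimensions, this energy yields unique, bounded global solutions even for non-smooth heterostructures, see \cite{GG96,GH} and, for recent progress, \cite{JN}. In three dimensions, the available global results are of three kinds:
\begin{itemize}
\item For Boltzmann statistics, bounds on the densities are obtained by inserting Poisson's equation into the drift terms, cf.\ \cite{GG86,GG89} and \cite[Sect.~2]{Jue}. This step is exact only if the mobilities are \emph{constant multiples of the permittivity}.
\item For variable diffusivities there are global \emph{weak solutions of finite energy} \cite{BFPR}, without a statement on boundedness or uniqueness.
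\item For \emph{Fermi--Dirac statistics}, the stronger diffusion at high densities leads to bounded solutions under various hypotheses, see \cite{GS,HJP} and the survey \cite{Jue}.
\end{itemize}
Disser and Rehberg \cite{DR} proved local well-posedness in three dimensions for discontinuous, matrix-valued coefficients and very general recombination terms. They attribute the lack of a global result to avalanche generation, for which no energy functional is known. This leaves a basic question: is the solution global in a heterogeneous device if there is no generation at all, so that the free energy does decrease?

We show that the answer is no. Theorem \ref{mr} provides time-independent, bounded and uniformly elliptic coefficients on a ball for which the classical two-carrier system blows up at an interior point, for an open set of initial data. The coefficients satisfy all assumptions of \cite{DR}, so the local theorem there cannot be made global. Moreover, no estimate in terms of the ellipticity constants and the data can extend the two-dimensional global theory to three dimensions. We know of no earlier example of blow-up for this system.

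Since like charges repel, the singularity cannot come from aggregation. Instead, the coefficients describe an infinite electronic circuit, in which each stage is a copy of the previous one, a hundred times smaller. A stage receives a pulse of charge and stores one percent of it. It uses the rest to raise the quasi Fermi level of the stored part, waits, and then releases this part as a pulse for the next stage. All stages reach the same voltage, while the density and the speed grow by the factor $10^4$ per stage. In three dimensions the energy needed by a stage is proportional to its size, so the free energy is no obstacle. The main steps are the following:
\begin{itemize}
\item We design a circuit, an infinite system of ordinary differential equations, whose cycle of operation reproduces itself robustly (Proposition \ref{p-circuit}).
\item We approximate this circuit by a drift--diffusion system with large but \emph{finite} material contrast. One weighted $L^2$-estimate controls the error on all scales at once (Lemma \ref{l-apriori}).
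\item It is convenient to allow a variable density of states in the construction. A bi-Lipschitz change of variables removes it afterwards (Lemma \ref{l-map}).
\end{itemize}
The idea of producing blow-up by a self-replicating circuit with delayed, abrupt transitions is due to Tao \cite{Tao}, who carried it out for an averaged Navier--Stokes equation. Here the nonlinearity is the physical one, and only the material is designed. Raising the level of stored charge through a capacitor is the principle of charge pumps in electronics \cite{Dickson}.

Section \ref{s-model} recalls the model. In Section \ref{s-device} we construct the coefficients and study the elliptic operators. Section \ref{s-circuit} analyses the circuit and derives the a priori estimate. The main result is stated and proved in Section \ref{s-main}.

\section{The van Roosbroeck system}\label{s-model}

Let $\Omega\subset\R^3$ be a ball. With the sign conventions of \cite{DR}, the carrier densities $u=(u_1,u_2)$ and the electrostatic potential $\varphi$ satisfy
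\begin{equation}\label{vR}
\begin{aligned}
-\dv(\varepsilon\nabla\varphi)&=d+u_1-u_2&&\text{in }]0,T[\times\Omega,\\
\partial_tu_k-\dv J_k&=r&&\text{in }]0,T[\times\Omega,\quad k=1,2,\\
\varphi=0,\quad u_1=u_2&=\nu&&\text{on }]0,T[\times\partial\Omega .
\end{aligned}
\end{equation}
Here $d=d(x)$ is the doping, $r$ is the recombination term, and $\nu>0$ is a constant. The boundary is thus a single contact without applied voltage.

\subsection{Carrier densities and currents}

Boltzmann statistics relates the densities to the quasi Fermi levels $\Phi_k$ by $u_k=\exp(\Phi_k+(-1)^k\varphi)$. The currents are
\[
J_k=u_k\mu_k\nabla\Phi_k=\mu_k\bigl(\nabla u_k-(-1)^ku_k\nabla\varphi\bigr).
\]
The permittivity $\varepsilon$ and the mobilities $\mu_k$ are \emph{elliptic coefficient functions}: bounded, measurable, symmetric and uniformly positive definite matrix fields that depend on $x$ only. If $d=r=0$, then $u_1=u_2=\nu$, $\varphi=0$ is the thermal equilibrium, and the free energy
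\[
\sum_{k=1}^2\int_\Omega\Bigl(u_k\log\frac{u_k}\nu-u_k+\nu\Bigr)+\frac12\int_\Omega\varepsilon\nabla\varphi\cdot\nabla\varphi
\]
is a Lyapunov functional.

\begin{defn}\label{d-sol}
A \emph{solution} on $[0,T[$ consists of functions $u_k\ge0$ and $\varphi(t)\in H^1_0$ with
\[
u_k-\nu\in C([0,T[;L^2)\cap L^2_{\rm loc}([0,T[;H^1_0),\qquad J_k,\,r\in L^2_{\rm loc}([0,T[;L^2),
\]
that satisfy the differential equations in \eqref{vR} in the sense of distributions.
\end{defn}

\subsection{Recombination terms}

The case of main interest is $d=r=0$. The proof only uses the following bounds.

\begin{assu}\label{a-data}
For some $K>0$, we have $\nu\le K$, $|d|\le K$ and
\[
|r|\le K\bigl(1+u_1+u_2+|J_1|+|J_2|\bigr).
\]
\end{assu}

This covers Shockley--Read--Hall recombination and the avalanche generation term of \cite{DR}, with arbitrary parameters. It does not cover Auger recombination.

\section{Mathematical prerequisites and the device}\label{s-device}

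\subsection{Notation}

We write $\B_s=\{|x|<s\}$ and $\|\cdot\|_p$ for the norm of $L^p$. For $j\in\mathbb Z$ we set
\[
\Lambda=100,\qquad\lambda=\Lambda^2,\qquad\ell_j=\Lambda^{-j},\qquad
\Sigma_j=\B_{\ell_j}\setminus\overline{\B_{\ell_{j+1}}},\qquad
\Sigma_j^*=\B_{\ell_{j-1}}\setminus\overline{\B_{\ell_{j+2}}}.
\]
Shells are always intersected with the domain under consideration. A set or function of \emph{stage} $j$ is obtained from the one of stage $0$ by the dilation $x\mapsto\ell_jx$. A function is \emph{self-similar} if it is invariant under $x\mapsto\Lambda x$.

The device depends on a large parameter $V$ and small parameters $h$ and $\eta$, chosen in this order. Constants $c,C>0$ may depend on $V$, but not on $h$, $\eta$, the stage or the size of the domain. Constants $C_h$ may also depend on $h$. We use the discrete Hardy inequality
\begin{equation}\label{dHardy}
\sum_{j\ge0}\ell_jf_j^2\le Cf_0^2+C\sum_{j\ge0}\ell_j(f_{j+1}-f_j)^2,
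\end{equation}
which follows by telescoping and Young's inequality for convolutions.

\subsection{Material geometry and coefficients}

We define three self-similar scalar functions $\eps$, $\mu_*$ and $m$.

\paragraph{Permittivity.} Let $x_*=(\frac34,0,0)$ and $\varrho=|x-x_*|$. The spheres $40\varrho=1,2,3,4$ divide the ball $\{\varrho<\frac1{10}\}\subset\Sigma_0$ into four layers. From the inside, we call them the \emph{island}, the \emph{inner gap}, the \emph{plate} and the \emph{outer gap}. The complement of these balls, over all stages, is the \emph{ground}.

Let $\zeta_0$ be the continuous function that is harmonic in the outer gap, equals $1$ inside it and $0$ outside it. Define $\xi_0$ in the same way for the inner gap. We put $\eps=h^{-5}$ on the islands, the plates and the ground. On each gap, $\eps$ is the constant for which
\[
\int\eps|\nabla\zeta_j|^2=\int\eps|\nabla\xi_j|^2=\ell_j .
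\]

\paragraph{Nodes and resistors.} Stage $j$ has four \emph{nodes}: the \emph{cells} $A_j$ (store), $G_j$ (gate), $B_j$ (ballast), and a supply line $S_j$. We put
\[
m_A=1,\qquad m_G=e^{500V},\qquad m_B=e^{600V}.
\]
Each stage also has four \emph{resistors}, which are open cubes of side $\beta\ell_j$ in $\Sigma_j$:
\begin{center}
\begin{tabular}{lll}
joins & lies in & conductance $k$\\\hline
$S_j$ and $A_j$ & the plate of stage $j$ & $e^{-3V}$\\
$S_j$ and $G_j$ & the ground & $e^{-4V}$\\
$G_j$ and $B_j$ & the island of stage $j$ & $m_G$\\
$A_j$ and $S_{j+1}$ & the island of stage $j$ & $e^{V}$
\end{tabular}
\end{center}
The nodes are connected Lipschitz domains. The closures of all nodes and resistors are disjoint, except that two opposite faces of each resistor lie inside flat parts of the boundaries of the nodes it joins. The cells of stage $0$ are compactly contained in $\Sigma_0$; the cells $A_0$ and $B_0$ meet the plate, and $G_0$ meets the island. The line $S_0$ is compactly contained in $\B_\Lambda\setminus\overline{\B_{1/\Lambda}}$ and crosses $\partial\B_1$ so that $S_0\cap\B_1$ is a connected Lipschitz domain. Such a configuration is obtained by thickening disjoint arcs, with $\beta$ small. It is fixed independently of all parameters.

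\paragraph{Mobility.} Let $\mu^\circ$ equal $1/h$ on the nodes, $k/\beta$ on a resistor of conductance $k$, and $h$ elsewhere. We choose a self-similar $\mu_*$, smooth on $\R^3\setminus\{0\}$, with $\mu^\circ\le\mu_*\le1/h$ and $|\{\mu_*\ne\mu^\circ\}\cap\Sigma_0|\le h^2$.

\paragraph{Density of states.} For each cell $i$ of stage $0$, fix a smooth $\chi_i\ge0$ with $\int\chi_i=1$ and compact support in the cell. We place this support in the plate for $A_0$ and $B_0$, and in the island for $G_0$. Summing over the cells of all stages, we set
\[
m=h^5+\sum_im_i\chi_i,
\]
where $m_i$ is $m_A$, $m_G$ or $m_B$ according to the type of the cell.

\paragraph{Test functions.} For each node $i$ of stage $0$, fix a Lipschitz function $0\le\alpha_i\le1$ that equals $1$ on this node and $0$ on all other nodes. It is affine on the adjacent resistors and vanishes on the others. It has compact support in $\Sigma_0$ for a cell, and in $\B_\Lambda\setminus\overline{\B_{1/\Lambda}}$ for $S_0$. For a node of stage $j$, we then have
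\begin{equation}\label{alpha}
\int\mu_*|\nabla\alpha_i|^2\le C\ell_j .
\end{equation}

\subsection{Elliptic operators I: the potential}

Let $R=\Lambda^n$ with $n\in\mathbb N_0$, and let $P=-\dv\eps\nabla$ on $H^1_0(\B_R)$. The functions $\zeta_j,\xi_j$, $j\ge-n$, are mutually orthogonal for the scalar product $\int\eps\nabla\cdot\nabla$. The projection of $P^{-1}f$ onto their closed span is
\[
\Pi f=\sum_{j\ge-n}\ell_j^{-1}\Bigl(\zeta_j\int f\zeta_j+\xi_j\int f\xi_j\Bigr).
\]

\begin{lem}\label{l-pot}
For $f\in L^2(\B_R)$,
\[
\|\nabla\Pi f\|_6\le C\|f\|_2,\qquad\|\nabla(P^{-1}f-\Pi f)\|_6\le C\|\eps^{-1/2}f\|_2 .
\]
\end{lem}

\begin{proof}
The first estimate holds on each shell by scaling, and we sum using $\ell^2\subset\ell^6$. For the second, let $\psi=P^{-1}f-\Pi f$.

\emph{Step 1: a Hardy inequality.} We claim that
\begin{equation}\label{Hardy}
\int\eps\psi^2|x|^{-2}\le C\int\eps|\nabla\psi|^2 .
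\end{equation}
Extend $\psi$ from the ground into each of the removed balls, with Dirichlet integral controlled by the one over a collar of that ball. The classical Hardy inequality then bounds the contribution of the ground. Orthogonality to $\zeta_j$ and $\xi_j$ means that $\psi$ has the same mean on the two boundary spheres of each gap. Hence the trace and Poincar\'e inequalities bound the contributions of the plate and then of the island, without using $\nabla\psi$ in the gaps. The gaps are treated by Poincar\'e's inequality, since there $c\le\eps\le C$.

\emph{Step 2: decay across the shells.} Suppose that $f$ is supported in $\overline{\Sigma_j}$, and put $F_j=\|\eps^{-1/2}f\|_{L^2(\Sigma_j)}$. From $\int\eps|\nabla\psi|^2=\int f\psi$ and \eqref{Hardy} we get $\|\eps^{1/2}\nabla\psi\|_2\le C\ell_jF_j$.

In $\B_{\ell_{j+1}}$ we have $\dv\eps\nabla\psi=0$. Let $D(s)=\int_{\B_s}\eps|\nabla\psi|^2$. For $i>j$ and $\ell_{i+1}<s<\ell_i/2$, the sphere $\partial\B_s$ lies in the ground. If $\bar\psi$ denotes the mean over this sphere, then the Poincar\'e inequality on spheres gives
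\[
D(s)=h^{-5}\int_{\partial\B_s}(\psi-\bar\psi)\,\partial_s\psi\le\frac s{2\sqrt2}\,D'(s).
\]
Thus $D(\ell_{i+1})\le50^{-2\sqrt2}D(\ell_i)$. With $\sigma=100\cdot50^{-\sqrt2}<1$, we obtain for all $i$
\[
\ell_i^{-1}\|\eps^{1/2}\nabla\psi\|_{L^2(\Sigma_i)}\le C\sigma^{|i-j|}F_j .
\]
For general $f$, superposition and Young's inequality give
\begin{equation}\label{weighted}
\sum_i\ell_i^{-2}\|\eps^{1/2}\nabla\psi\|^2_{L^2(\Sigma_i)}\le C\|\eps^{-1/2}f\|_2^2 .
\end{equation}

\emph{Step 3: local regularity.} In view of \eqref{weighted}, it remains to show
\[
\|\nabla\psi\|_{L^6(\Sigma_i)}\le C\ell_i^{-1}\|\eps^{1/2}\nabla\psi\|_{L^2(\Sigma_i^*)}+C\|\eps^{-1/2}f\|_{L^2(\Sigma_i^*)} .
\]
By scaling, let $i=0$. In each layer and in the ground, $-\Delta\psi=f/\eps$. Away from the four interfaces, the usual interior and boundary $H^2$-estimates therefore apply. On $\{\varrho<\frac15\}$, both $\eps$ and $\Pi f$ are invariant under rotations about $x_*$. Let $Z$ be an infinitesimal rotation. Difference quotients along the rotation, with a radial cut-off, give
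\[
\int_{\{\varrho<1/6\}}\eps|\nabla Z\psi|^2\le C\int_{\{\varrho<1/5\}}\bigl(\eps|\nabla\psi|^2+f^2/\eps\bigr).
\]
Near the interfaces, this bounds all second derivatives on either side except $\partial_\varrho^2\psi$, which is then bounded by the equation. We conclude with the embedding $H^1\hookrightarrow L^6$ on each side.
\end{proof}

\subsection{Elliptic operators II: change of variables and optimal regularity}

\begin{lem}\label{l-map}
There is a bi-Lipschitz map $\Psi$ of $\R^3$ which is a smooth diffeomorphism of $\R^3\setminus\{0\}$, satisfies $\Psi(\Lambda x)=\Lambda\Psi(x)$ and $\det D\Psi=m$, and maps $\B_1$ onto a ball $\B_{\bar\rho}$.
\end{lem}

\begin{proof}
For $|\omega|=1$ define $\rho(s\omega)^3=3\int_0^sm(t\omega)t^2\,dt$, and let $\bar\rho^3$ be the mean of $\rho^3$ over the unit sphere. By Moser's theorem \cite{Moser}, two smooth positive volume forms of equal mass on a closed connected manifold are related by a diffeomorphism. So there is a diffeomorphism $\Theta$ of the sphere with Jacobian $\rho(\omega)^3/\bar\rho^3$. The map
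\[
\Psi(s\omega)=\bar\rho\,\frac{\rho(s\omega)}{\rho(\omega)}\,\Theta(\omega)
\]
has Jacobian $m$ and commutes with the dilation by $\Lambda$. Hence $D\Psi$ and its inverse are bounded.
\end{proof}

The coefficients of our example are the self-similar elliptic coefficient functions given by
\begin{equation}\label{coeff}
(\varepsilon,\mu_1,\mu_2)\circ\Psi=(\eps,\mu_*,\eta)\,\frac{D\Psi\,D\Psi^T}m .
\end{equation}
Outside the origin, $\mu_1$ and $\mu_2$ are smooth, and $\varepsilon$ is smooth up to jumps across disjoint smooth closed surfaces. They satisfy the key hypothesis \cite[Assumption 3.5]{DR}:

\begin{lem}\label{l-iso}
There is $q\in\,]3,4[$ such that $-\dv\gamma\nabla:W^{1,q}_0(\Omega)\to W^{-1,q}(\Omega)$ is a topological isomorphism for $\gamma\in\{\varepsilon,\mu_1,\mu_2\}$ and every ball $\Omega=\B_{\bar\rho\ell_k}$.
\end{lem}

\begin{proof}
Rescale $\Omega$ to $\B_1$. Let $v\in H^1_0$ solve $\dv\gamma\nabla v=\dv F$ with $F\in L^q$. We have to bound $\|\nabla v\|_q$. By \cite{ERS}, the isomorphism property holds for $2\le q<p$, with some $p>3$, if the coefficient is uniformly continuous on both sides of one interior $C^1$ interface. Localization and self-similarity give, for $q>3$ close to $3$,
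\[
\|\nabla v\|_{L^q(\Sigma_j)}\le C_h\|F\|_{L^q(\Sigma_j^*)}+C_h\ell_j^{3/q-3/2}\|\nabla v\|_{L^2(\Sigma_j^*)} .
\]
Let $v_i$ be the solution with $F$ replaced by $F1_{\Sigma_i}$. Then $\|\nabla v_i\|_2\le C_h\ell_i^{3/2-3/q}\|F\|_{L^q(\Sigma_i)}$. De Giorgi's theorem and Caccioppoli's inequality provide $\vartheta>0$ with
\[
\|\nabla v_i\|_{L^2(\B_s)}\le C_h(s/\ell_i)^{1/2+\vartheta}\|\nabla v_i\|_2\qquad\text{for }s\le\ell_{i+1}.
\]
So the last term of the local estimate is at most $C_h\sum_i\Lambda^{-\sigma|i-j|}\|F\|_{L^q(\Sigma_i)}$, where $\sigma=\min(\frac32-\frac3q,\frac3q-1+\vartheta)$. This exponent is positive for $q$ close to $3$, and Young's inequality in $\ell^q$ finishes the proof.
\end{proof}

\section{Circuit formulation of \eqref{vR}}\label{s-circuit}

\subsection{The circuit equations}

A \emph{state} assigns a charge $Q_i\ge0$ to each cell of the stages $j\ge-n$, where $n\in\mathbb N_0\cup\{\infty\}$. We write $a_j,g_j,b_j$ for the charges of $A_j,G_j,B_j$, and
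\[
y_j=g_j+b_j,\qquad v_j=a_j+y_j .
\]
The \emph{potential} $\varphi_i$ and the \emph{level} $w_i$ of a cell $i$ of stage $j$ are
\begin{equation}\label{levels}
\varphi_{A_j}=\varphi_{B_j}=v_j,\qquad\varphi_{G_j}=v_j+g_j,\qquad w_i=\lambda^jQ_ie^{\varphi_i}/m_i .
\end{equation}
The level plays the role of $e^{\Phi_1}$. With additional unknowns $w_{S_j}$, the currents through the four resistors are
\begin{align*}
I^A_j&=e^{-3V-v_j}(w_{S_j}-w_{A_j}),&I^G_j&=e^{-4V}(w_{S_j}-w_{G_j}),\\
L_j&=m_Ge^{-v_j-g_j}(w_{G_j}-w_{B_j}),&O_j&=e^{V-v_j-g_j}(w_{A_j}-w_{S_{j+1}}).
\end{align*}
The circuit equations are
\begin{equation}\label{ode}
\dot a_j=I^A_j-O_j,\qquad\dot g_j=I^G_j-L_j,\qquad\dot b_j=L_j,\qquad\Lambda O_{j-1}=I^A_j+I^G_j .
\end{equation}
The last equation is Kirchhoff's law and determines $w_{S_j}$. If $n<\infty$, it is replaced for $j=-n$ by $w_{S_{-n}}=0$.

In sums over $j$ and $i$, the index $i$ runs over the three cells of stage $j$. We call an absolutely continuous solution on $[0,\tau]$ \emph{admissible} if
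\begin{equation}\label{adm}
Q_i\ge0,\qquad v_j\le200V,\qquad\int_0^\tau\sum_{j\ge0,\,i}\ell_jw_i^2\,dt<\infty .
\end{equation}

The following set describes a circuit whose stage $0$ is loaded, whose outer stages are spent, and whose inner stages are almost empty.

\begin{defn}
Let $\kappa=e^{-V/4}$, $0<\delta\le\kappa^2\ell_2^3$, and $s_j=1-2^{j-1}$ for $j\le0$. The set $\cK$ consists of the states with
\begin{itemize}
\item[(K1)] $|a_0-V|\le1$ and $10V\le g_0\le20V$,
\item[(K2)] $a_j\le e^{-2V}s_j$ for $j<0$, and $|y_j-99V|\le Vs_j$ for $j\le0$,
\item[(K3)] $y_j\le\kappa/j$ for $j\ge1$,
\item[(K4)] $\sum_{j\ge1,\,i}\ell_j^3(w_i-\kappa)_+^2\le\delta$.
\end{itemize}
The \emph{shift} of a state has in stage $j$ the charges of the original stage $j+1$.
\end{defn}

By (K4), $w_i\le\ell_j^{-3/2}$ for $j\ge1$, and $w_i\le2\kappa$ for $j=1,2$. Since $Q_i\le m_i\ell_j^2w_i$, every state in $\cK$ satisfies
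\begin{equation}\label{strict}
v_j\le102V\ \text{ for all }j,\qquad v_0\ge97V,\qquad v_j\le3m_B\ell_j^{1/2}\ \text{ for }j\ge1 .
\end{equation}
The shift divides the levels by $\lambda$. It therefore satisfies (K4) if
\[
Y:=\sum_{j\ge2,\,i}\ell_j^3(w_i-\lambda\kappa)_+^2\le\delta .
\]

\subsection{One cycle of the circuit}

For an initial state in $\cK$ we define
\[
t_*=\log\frac{g_0(0)}V,\qquad t_-=t_*+\frac1\lambda\log\frac{99}{18},\qquad t_+=t_*+\frac1\lambda\log\frac{99}{12}.
\]
Note that $2<t_*<t_-<t_+<3$.

\begin{prop}\label{p-circuit}
Let $V$ be large, and then $\delta$ small. Consider an admissible solution on $[0,\tau]$, with initial state in $\cK$ and $\tau\le t_+$.
\begin{itemize}
\item[i)] The bounds \eqref{strict} hold on $[0,\tau]$.
\item[ii)] If $\tau=t_+$, then on $[t_-,t_+]$ the shifted state satisfies (K1)--(K3) with strict inequalities, and $\int_{t_-}^{t_+}Y\,dt<\delta(t_+-t_-)$.
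\end{itemize}
\end{prop}

\begin{proof}
All statements refer to times in $[0,\tau]$, and $o(1)$ denotes quantities that tend to $0$ uniformly as $V\to\infty$. Constants do not depend on $\delta$. Put $p_j=e^{-4V}w_{S_j}$. By \eqref{levels} and \eqref{adm},
\begin{equation}\label{currents}
\begin{aligned}
I^A_j&=e^{V-v_j}p_j-\lambda^je^{-3V}a_j,&I^G_j&=p_j-\lambda^j\theta_j,\\
O_j&=\lambda^je^{V-g_j}a_j-e^{5V-v_j-g_j}p_{j+1},\qquad&L_j&=\lambda^j(g_j-\theta_j'),
\end{aligned}
\end{equation}
with $0\le\theta_j,\theta_j'\le e^{-99V}$. Solving Kirchhoff's law for $p_j$ gives
\begin{equation}\label{p}
0\le p_j\le\lambda^j\bigl(e^Va_{j-1}+e^{-2V}\bigr),
\end{equation}
where $a_{-n-1}=0$. In particular, $p_j\le\lambda^je^{2V}$.

\emph{Step 1: the stages $j\le0$.} Since $\dot y_j=I_j^G\ge-\lambda^je^{-99V}$, we have $v_j\ge y_j\ge97V$. Therefore
\begin{equation}\label{a}
0\le\dot a_j+\lambda^j\bigl(e^{V-g_j}+e^{-3V}\bigr)a_j\le\lambda^je^{-80V},
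\end{equation}
and $a_j(t)\le a_j(0)+3\lambda^je^{-80V}$. Thus $a_j\le2e^{-2V}$ for $j<0$. Now \eqref{p} shows that
\[
p_j\le3\lambda^je^{-V},\qquad|\dot y_j|\le3\lambda^je^{-V}\qquad\text{for }j\le0.
\]
As $s_{j-1}-s_j=2^{j-2}$, the shifted state strictly satisfies all inequalities of (K2) that concern these stages, except possibly the one for $a_0$. Also $I_0^A=o(1)$.

\emph{Step 2: the store $A_0$ empties abruptly.} We have $\dot g_0=-g_0+o(1)$, hence $g_0=Ve^{t_*-t}+o(1)$. Let $\vartheta=V^{-1/2}$. Then $g_0\ge V+\sqrt V-1$ for $t\le t_*-\vartheta$, and $g_0\le V-\frac12\sqrt V$ for $t\ge t_*+\vartheta$. So \eqref{a} gives
\begin{equation}\label{dump}
a_0=a_0(0)+o(1)\ \text{ for }t\le t_*-\vartheta,\qquad a_0\le e^{-3V}\ \text{ for }t\ge t_*+2\vartheta .
\end{equation}
Note that $t_*+2\vartheta<t_-$. By \eqref{p}, $p_1=o(1)$ for $t\ge t_*+2\vartheta$.

\emph{Step 3: a continuity hypothesis.} In the remaining steps we work on the maximal interval $[0,\tau']$ on which
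\begin{equation}\label{H}
\min(V-g_1,\,v_1-3V)\le-0.35\,V,\qquad w_i\le1\text{ and }\varphi_i\le1\text{ in stage }2 .
\end{equation}
These inequalities are strict at $t=0$. We will show that they remain strict, so that $\tau'=\tau$.

The line $S_j$ is joined to $A_{j-1},A_j,G_j$ by the conductances
\[
\gamma_1=\Lambda e^{V-v_{j-1}-g_{j-1}},\qquad\gamma_2=e^{-3V-v_j},\qquad\gamma_3=e^{-4V}.
\]
Eliminating $w_{S_j}$ replaces this star by a triangle with conductances $\gamma_k\gamma_l/(\gamma_1+\gamma_2+\gamma_3)$. Each of them lies between $c$ and $e^{-3V}$, and the two at $A_{j-1}$ add up to at most $\gamma_1$. For $j=2$, the total flow out of $A_1$ along these two edges is at most
\begin{equation}\label{leak}
w_{A_1}\min(\gamma_1,2e^{-3V})=\lambda a_1\min\bigl(\Lambda e^{V-g_1},2e^{v_1-3V}\bigr)\le e^{-V/3}.
\end{equation}
The opposite flow is at most $2e^{-3V}$. Hence $\Lambda|O_1|\le e^{-V/3}$.

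\emph{Step 4: stage $1$ is loaded.} We have $v_1(0)=o(1)$ and $\frac d{dt}(v_1+\Lambda a_0)=\Lambda I_0^A-O_1=o(1)$, so
\begin{equation}\label{v1}
v_1=100\,\bigl(a_0(0)-a_0\bigr)+o(1)\le102V .
\end{equation}
To see how this charge is divided, let $H=e^{a_1}+e^{V-y_1}$. By \eqref{currents}, the terms containing $p_1$ cancel in $\dot H$:
\[
\dot H=-e^{a_1}\bigl(\lambda e^{-3V}a_1+O_1\bigr)+e^{V-y_1}\lambda\theta_1=o(1)\,H .
\]
Thus $H=e^V(1+o(1))$. It follows that $a_1\le V+o(1)$ at all times, and $a_1=V+o(1)$ whenever $y_1\ge V$.

By \eqref{dump} and \eqref{v1}, $b_1\le v_1=o(1)$ up to time $t_*-\vartheta$. Since $\dot b_1\le200\lambda V$, we have $b_1=o(V)$ up to time $t_*+2\vartheta$. On that interval $v_1-g_1\le1.1V$, so the minimum in \eqref{H} is at most $-0.45V$.

For $t\ge t_*+2\vartheta$, we obtain $|v_1-100V|\le101$, and therefore
\[
a_1=V+o(1),\qquad|y_1-99V|\le102 .
\]
There we also have $\dot g_1=-\lambda g_1+o(1)$, which gives
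\[
g_1=99\,Ve^{-\lambda(t-t_*)}+o(V).
\]
So $g_1\ge11V$ up to time $t_+$, and the first inequality in \eqref{H} is always strict. On $[t_-,t_+]$ we have $10V<g_1<20V$. Together with Steps 1 and 2, this proves (K1) and (K2) for the shift.

\emph{Step 5: the stages $j\ge2$ stay almost empty.} For their cells, put $z_i=(w_i-\kappa e^t)_+$ and
\[
Z=\sum_{j\ge2,\,i}\ell_j^3m_ie^{-\varphi_i}z_i^2,\qquad\mathcal D=\sum\ell_j(z_i-z_{i'})^2 .
\]
The second sum runs over the triangle edges and the edges $G_jB_j$ between these cells. Let $\hat z_j$ be the sum of the $z_i$ over those of these cells that lie in the stages $j-1$, $j$, $j+1$. Differentiation gives
\begin{equation}\label{Z}
\tfrac12\dot Z=\sum_{j\ge2,\,i}\ell_jz_i\dot Q_i+\sum_{j\ge2,\,i}\ell_j^3m_ie^{-\varphi_i}z_i\Bigl[\dot\varphi_i\bigl(\kappa e^t+\tfrac12z_i\bigr)-\kappa e^t\Bigr].
\end{equation}
The series converge absolutely in $L^1(0,\tau')$, by \eqref{adm} and $\ell_j^2w_i\le C$. Summing over edges and using \eqref{leak}, we bound the first series by
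\[
-c\,\mathcal D+\ell_2e^{-V/3}(z_{A_2}+z_{G_2}).
\]
The triangle conductances are at most $e^{-3V}$, so $|\dot v_j|$ and $I_j^G$ are at most $\frac14+\hat z_j$. If $z_{G_j}>0$, then $-L_j\le m_Gz_{B_j}$. Hence $\dot\varphi_i\le\frac12+C\hat z_j$ whenever $z_i>0$, and then the bracket in \eqref{Z} is at most $-\frac12\kappa+C\hat z_j(1+\hat z_j)$. The term $-\frac12\kappa$ absorbs the inflow into stage $2$, because $\varphi_i\le1$ there and $e^{-V/3}=o(\kappa)$.

By \eqref{dHardy}, $\sum\ell_j\hat z_j^2\le C(\mathcal D+Z)$. Moreover, $\ell_j^2\hat z_j\le C\sqrt Z$. We arrive at
\[
\dot Z+c\,\mathcal D\le CZ+C\sum_{j\ge2}\ell_j^3\hat z_j^3\le CZ+C\sqrt Z\,(\mathcal D+Z).
\]
Since $Z(0)\le C\delta$, Gronwall's lemma shows for small $\delta$ that
\begin{equation}\label{Zsmall}
\sup_{[0,\tau']}Z+\int_0^{\tau'}\sum_{j\ge2,\,i}\ell_jz_i^2\,dt\le C\delta .
\end{equation}
In particular $w_i\le21\kappa+C\sqrt\delta\,\ell_j^{-3/2}$. For small $\delta$, this gives $w_i\le22\kappa$ for $2\le j\le V^2$, and $w_i\le\ell_j^{-3/2}$ for all $j\ge2$. The latter implies $a_j\le1$ and $Q_i\le m_B\ell_j^{1/2}$.

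For $2\le j\le V^2$ we now have $\dot y_j\le2e^{-V/3}$, and so
\[
y_j\le\kappa/j+6e^{-V/3}<\kappa/(j-1).
\]
For $j>V^2$ we have $y_j\le2m_B10^{-j}<\kappa/(j-1)$. This is (K3) for the shift. It also shows that the last two inequalities in \eqref{H} are strict, and it completes the proof of i).

Finally, if $w_i>\lambda\kappa$, then $z_i\ge\kappa$, and \eqref{Zsmall} forces $\ell_j^2\le C\delta^{2/3}$. Using \eqref{Zsmall} once more, $\int_0^\tau Y\,dt\le C\delta^{5/3}$. Since $t_+-t_-$ is an absolute constant, ii) follows for small $\delta$.
\end{proof}

From now on, $V$ and $\delta$ are fixed.

\subsection{A priori estimates for the device}

For $n\in\mathbb N_0$ and $R=\Lambda^n$, we consider the following system on $\B_R$:
\begin{equation}\label{dev}
\begin{gathered}
P\varphi=d+m(u_1-u_2),\qquad m\,\partial_tu_k-\dv J_k=r,\\
J_1=\mu_*(\nabla u_1+u_1\nabla\varphi),\qquad J_2=\eta(\nabla u_2-u_2\nabla\varphi).
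\end{gathered}
\end{equation}
The boundary conditions are $\varphi=0$ and $u_k=\nu$, and solutions are understood as in Definition \ref{d-sol}. We always assume that
\begin{equation}\label{small}
\nu,\,|d|\le\eta R^{-2},\qquad|r|\le\eta\bigl(R^{-4}+R^{-2}(u_1+u_2)+R^{-1}(|J_1|+|J_2|)\bigr).
\end{equation}
The \emph{state} of a solution is given by
\[
Q_i=\ell_j^{-1}\int m\,u_1\alpha_i\qquad\text{for the cells $i$ of stage }j\ge-n,
\]
with $\varphi_i$ and $w_i$ as in \eqref{levels}. We define
\[
\varphi^0=\sum_j(v_j\zeta_j+g_j\xi_j),\qquad\psi=\varphi-\varphi^0,\qquad w=u_1e^{\varphi^0}.
\]
Then $\varphi^0=\varphi_i$ on the support of $\chi_i$, it is constant on each resistor, and
\[
J_1=\mu_*e^{-\varphi^0}(\nabla w+w\nabla\psi).
\]
We shall estimate
\begin{gather*}
\cN=\int me^{-\varphi^0}(w-\nu)^2,\qquad\cN_2=\int m(u_2-\nu)^2,\qquad\cM=\int mw^2,\\
\cE=\int\mu_*|\nabla w|^2,\qquad\cE_2=\eta\int|\nabla u_2|^2,\qquad\cR=\int\bigl(\mu_*w^2|\nabla\psi|^2+R^2r^2\bigr).
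\end{gather*}
The rescaling
\begin{equation}\label{rescale}
\tilde u(t,x)=\lambda^{-1}u(t'+t/\lambda,\,x/\Lambda),\qquad\tilde\varphi(t,x)=\varphi(t'+t/\lambda,\,x/\Lambda)
\end{equation}
preserves \eqref{dev} and \eqref{small}, with $n+1$ in place of $n$. It shifts the state, and it divides $\cN$ and $\cN_2$ by $\Lambda$.

\begin{lem}\label{l-apriori}
There are $v_*>0$, $j_0\ge1$ with $3m_B\ell_{j_0}^{1/2}<v_*$, and $M_0$ with the following property. Fix $M\ge M_0$, let $h$ be small and $\eta\le\eta_0(h)$. Suppose that a solution of \eqref{dev}, \eqref{small} satisfies $\cN(0)\le M$, $\cN_2(0)\le h^5$ and, on an interval $[0,\tau]$ with $\tau\le3$,
\begin{equation}\label{boot}
v_j\le200V\ \text{ for all }j,\qquad v_j\le v_*\ \text{ for }j\ge j_0 .
\end{equation}
Then, with constants that may depend on $M$, we have on $[0,\tau]$
\begin{gather}
\cN\le2M,\qquad\cN_2\le2h^5,\qquad\int_0^\tau\Bigl(\cE+\frac\cR h+\sum_{j\ge0,\,i}\ell_jw_i^2\Bigr)dt\le C,\label{est1}\\
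v_j\le C\ell_j^{1/2},\qquad|Q_i(t)-Q_i(s)|\le C\ell_j^{-1/2}|t-s|^{1/2}.\label{est2}
\end{gather}
\end{lem}

\begin{proof}
We work on the maximal interval on which $\cN\le3M$ and $\cN_2\le3h^5$, and we take $\eta\le h^3$. In this proof $c$ and $C$ do not depend on $M$, whereas $C_h$ may. We have $0\le\varphi^0\le400V$ and $\cM\le C(1+M)$. Let $\cE_j$ and $\cR_j$ be the integrals defining $\cE$ and $\cR$, restricted to $\Sigma_j^*$, and let $\cM_j=\int_{\Sigma_j}mw^2$.

\emph{Step 1: the remainder.} By the choice of the supports of the $\chi_i$, we have $m/\eps\le Ch^5$. The coefficients of $\zeta_j$ and $\xi_j$ in $\Pi P\varphi-\varphi^0$ are bounded by $C\ell_j^{-1}\int_{\Sigma_j}(h^5u_1+mu_2+|d|)$. Hence Lemma \ref{l-pot} gives
\[
\|\nabla\psi\|_6^2\le Ch^5(1+\cM),\qquad\|\nabla\varphi\|_6\le C_h .
\]
Since $\|w\|_3^2\le\|w\|_2\|w\|_6\le Ch^{-5/2}\cM^{1/2}\,h^{-1/2}(1+\cE)^{1/2}$, it follows that
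\begin{equation}\label{R1}
\int\mu_*w^2|\nabla\psi|^2\le Ch(1+\cM)^{3/2}(1+\cE)^{1/2}.
\end{equation}
In the same way, $\|u_2\nabla\varphi\|_2^2\le C_h(1+\|\nabla u_2\|_2)$. So $\|J_1\|_2^2+\|J_2\|_2^2\le C_h(1+\cE+\cE_2)$, and \eqref{small} gives
\begin{equation}\label{R2}
R\|r\|_2\le C_h\eta\,(1+\cE+\cE_2)^{1/2}.
\end{equation}
Testing the equation for $u_2$ with $u_2-\nu$, we obtain for small $\eta$
\begin{equation}\label{N2}
\dot\cN_2+\cE_2\le C_h\eta\,(1+\cE).
\end{equation}

\emph{Step 2: averages over the nodes.} Let $\bar w_i=\ell_j^{-3}\int\chi_iw$ for a cell, and let $\bar w_{S_j}$ be the mean of $w$ over $S_j\cap\B_R$. Since $\mu_*=1/h$ on the nodes, the Poincar\'e and trace inequalities give, for a node $i$ of stage $j$ and a resistor face $F$ on its boundary,
\begin{equation}\label{face}
\ell_j^{-3}\int_i|w-\bar w_i|^2+\Bigl|\frac1{|F|}\int_Fw-\bar w_i\Bigr|^2\le Ch\,\cE_j/\ell_j .
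\end{equation}
Integrating along the resistors, we get $|\bar w_i-\bar w_{i'}|^2\le C\cE_j/\ell_j$ for the two nodes joined by a resistor of stage $j$. Since $\mu_*\ge h$, we also have
\[
\int_{\Sigma_j}w^2\le C\ell_j^3\bar w_{A_j}^2+C\ell_j^2\cE_j/h .
\]
By the definition of the charges,
\begin{equation}\label{stray}
0\le w_i-\bar w_i\le Ch^5\ell_j^{-3/2}\|w\|_{L^2(\Sigma_j)} .
\end{equation}
Finally, $c\,\ell_j^2\sum_iw_i\le v_j\le C\ell_j^2\sum_iw_i$. These facts and \eqref{dHardy} yield
\begin{equation}\label{local}
\cM_j\le C\ell_j^{-1}v_j^2+Ch\ell_j^2\cE_j,\qquad\sum_{j\ge0}\ell_j^{-3}v_j^2\le C\sum_{j\ge0,\,i}\ell_jw_i^2\le C(1+\cE).
\end{equation}
Testing the equation for $u_1$ with $\alpha_i$ and using \eqref{alpha} and $\ell_j\le R$, we find
\begin{equation}\label{Qdot}
|\dot Q_i|\le C\ell_j^{-1/2}(\cE_j+\cR_j)^{1/2}.
\end{equation}

\emph{Step 3: the energy estimate.} Testing the equation for $u_1$ with $w-\nu$ gives
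\[
\tfrac12\dot\cN=-\int J_1\cdot\nabla w+\int r(w-\nu)+\tfrac12\int me^{-\varphi^0}(w^2-\nu^2)\,\partial_t\varphi^0 .
\]
To justify this, one first replaces $\varphi^0$ by its partial sums, and then passes to the limit using $\nabla\varphi^0\in L^\infty(L^6)$ and $\partial_t\varphi^0\in L^2(H^1_0)$. The first term on the right is at most $-c\cE+C\cR$. By \eqref{Qdot} and Young's inequality, the last is at most
\[
\tfrac c2\cE+C\cR+C+C\sum_j\ell_j^{-1}\cM_j^2 .
\]
For each $j$, one of the two terms in the bound \eqref{local} for $\cM_j$ is the larger. Accordingly, $\ell_j^{-1}\cM_j^2$ is bounded by $C\ell_j^{-3}v_j^4$ or by $C\cM_j^{3/2}(h\cE_j)^{1/2}$. Using \eqref{boot} and \eqref{local},
\[
\sum_j\ell_j^{-1}\cM_j^2\le C\Lambda^{3j_0}+Cv_*^2(1+\cE)+C\cM^{3/2}(h\cE)^{1/2}.
\]
Choose $v_*$ so small that the second term can be absorbed, and then choose $j_0$. For small $h$ and then small $\eta$, the estimates \eqref{R1}--\eqref{N2} lead to
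\[
\frac d{dt}(\cN+\cN_2)+c\,(\cE+\cE_2)\le C_1,
\]
where $C_1$ does not depend on $M$. With $M_0=1+3C_1$, we obtain $\cN\le2M$ and $\int(\cE+\cE_2)\,dt\le CM$. For small $\eta$, \eqref{N2} then gives $\cN_2\le2h^5$. So the maximal interval is $[0,\tau]$. The remaining assertions follow from \eqref{R1}, \eqref{R2}, \eqref{local}, \eqref{Qdot} and $Q_i\le C\ell_j^{1/2}\cM^{1/2}$.
\end{proof}

\section{Main Result}\label{s-main}

\begin{thm}\label{mr}
There are time-independent elliptic coefficient functions $\varepsilon,\mu_1,\mu_2$ on $\R^3$, of the form \eqref{coeff}, with the following property. For every $K>0$ there are a ball $\Omega$ centred at the origin and a time $T_0<\infty$, and for every $\nu\in\,]0,K]$ there is an open set $\mathcal U\subset L^2(\Omega)^2$, which contains a pair of smooth, strictly positive functions equal to $\nu$ near $\partial\Omega$, such that under Assumption \ref{a-data}:
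\begin{itemize}
\item {\bf Finite lifespan:} Every solution of \eqref{vR} on $[0,T[$ with $u(0)\in\mathcal U$ has $T\le T_0$.
\item {\bf Blow-up at the origin:} If such a solution is unbounded in $L^2$, then there are $c,C>0$ such that, for $0\le t<T$,
\[
\int_{\{|x|<C\sqrt{T-t}\}}u_1(t)\ge c\sqrt{T-t},\qquad\|u(t)\|_2\le C(T-t)^{-1/4}.
\]
In particular, $\|u_1(t)\|_p\ge c\,(T-t)^{-1+3/(2p)}\to\infty$ for $\frac32<p\le\infty$.
\item {\bf No generation is needed:} If $r=0$, then every non-negative initial value in $\mathcal U$ has a unique maximal solution, and this solution blows up as described.
\end{itemize}
\end{thm}

\begin{cor}\label{c-DR}
There are devices and initial values that satisfy all assumptions of \cite[Theorem 5.1]{DR}, with Boltzmann statistics, $d=r=0$ and a contact in thermal equilibrium, for which the solution is not global in time.
\end{cor}

\subsection{One cycle of the device}

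For $n=0$, consider the initial value
\begin{equation}\label{init}
u_1=\nu+\sum_{i\in\{A_0,G_0,B_0\}}\frac{\bar Q_i}{m_i\int\chi_i^2}\,\chi_i,\qquad u_2=\nu,
\end{equation}
where $(\bar Q_{A_0},\bar Q_{G_0},\bar Q_{B_0})=(V,15V,84V)$. For small $h$ and $\eta$, its state satisfies (K1)--(K4) strictly, $\cN$ is bounded independently of $h$, and $\cN_2=0$. We fix $M\ge M_0$ larger than this bound.

We call a solution of \eqref{dev}, \eqref{small} on $[0,T[$ \emph{prepared} if
\begin{itemize}
\item its initial state is in $\cK$, $\cN(0)\le M$ and $\cN_2(0)\le h^5$, and
\item either $T>4$, or the solution is unbounded in $L^2$ on $[0,T[$.
\end{itemize}

\begin{prop}\label{p-step}
Let $h$ be small and $\eta=\eta_0(h)$. For every $n$ and every prepared solution there is $t'\in[2,3]$, $t'<T$, such that on $[0,t']$
\[
V\le v_0,\qquad\sup_jv_j\le200V,\qquad\cN\le2M,\qquad\cN_2\le2h^5,
\]
and the rescaled solution \eqref{rescale} is again prepared.
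\end{prop}

\begin{proof}
Suppose that the assertion fails for a sequence $h\to0$ and corresponding solutions, with $n=n_h$. Let $\tau_h$ be the supremum of the times $t\le3$, $t<T$, such that \eqref{boot} holds on $[0,t]$. By \eqref{strict}, the inequalities \eqref{boot} are strict at $t=0$. By Lemma \ref{l-apriori}, the solution is bounded in $L^2$ on $[0,\tau_h[$, so $\tau_h<T$. For fixed $h$ the $v_j$ are continuous and tend to $0$ locally uniformly as $j\to\infty$. Hence, if $\tau_h<3$, equality holds in \eqref{boot} at time $\tau_h$ for some index $j_h$.

\emph{Step 1: passage to the circuit.} Extend the charges as constants beyond $\tau_h$. Along a subsequence, $\tau_h\to\tau$, and $n_h$ is constant or tends to infinity. By \eqref{est2}, we may assume that each $Q_i$ converges uniformly. By \eqref{stray} and $\|w\|_2\le Ch^{-5/2}$, the difference $w_i-\bar w_i$ tends to $0$ uniformly for each cell. Each $\bar w_{S_j}$ is bounded in $L^2(0,\tau_h)$, and we may assume that it converges weakly.

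Fix a node $i\ne S_{-n}$. In $\int J_1\cdot\nabla\alpha_i$, the part containing $\nabla\psi$ is $O(\cR^{1/2})$ by \eqref{alpha}. In the other part, replacing $\mu_*$ by $\mu^\circ$ and omitting the region where $\mu^\circ=h$ costs $O((h\cE)^{1/2})$. What remains are integrals over the adjacent resistors, on which $\varphi^0$ is constant and $\alpha_i$ is affine. With \eqref{face}, we obtain
\[
\frac d{dt}\int m\,u_1\alpha_i=\sum k\,\ell_j\,e^{-\varphi^0}(\bar w_{i'}-\bar w_i)+O\bigl((h\cE+\cR)^{1/2}\bigr).
\]
The sum runs over the resistors joining $i$ to a node $i'$, and $k$, $j$, $\varphi^0$ are the conductance, the stage and the potential of the resistor. By \eqref{est1}, the error tends to $0$ in $L^2(0,\tau_h)$.

For a supply line, $\int m\,u_1\alpha_i=O(h^{5/2})$, which yields Kirchhoff's law in the limit. If $n_h=n$ is constant, then the boundary condition and Poincar\'e's inequality give $\bar w_{S_{-n}}\to0$ in $L^2(0,\tau_h)$. So the limit solves \eqref{ode} on $[0,\tau]$. By \eqref{est1} and Fatou's lemma, it is admissible and its initial state lies in $\cK$. Let $t_\pm$ be the times associated with this state.

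\emph{Step 2: $\tau>t_+$.} Otherwise $\tau_h<3$ for small $h$. By \eqref{est2}, we have $v_j\le102V+C\ell_j^{-1/2}$ and $v_j\le C\ell_j^{1/2}$, so the indices $j_h$ are bounded. Then equality holds in \eqref{boot} for the limit at time $\tau$. This contradicts Proposition \ref{p-circuit}\,i).

\emph{Step 3: return to $\cK$.} For small $h$, the asserted bounds now hold on $[0,t_+]$. We claim that the shifted state satisfies (K1)--(K3) on $[t_-,t_+]$. For $j\le-j_1$, the charges change by at most $C10^j$, which is less than the margin $e^{-2V}2^{j-2}$ in (K2) if $j_1$ is large. For $j\ge j_1$, we have $y_j\le C10^{-j}\le\kappa/(j-1)$. Here $j_1$ does not depend on $h$. For the finitely many other stages, the claim follows from uniform convergence and the strict inequalities in Proposition \ref{p-circuit}\,ii).

By \eqref{est1}, the stages $j\ge j_2$ contribute at most $C\ell_{j_2}^2$ to $\int Y\,dt$, for any $j_2\ge2$. Hence $\int_{t_-}^{t_+}Y\,dt$ converges to its value for the limit, and for small $h$ there is $t'\in[t_-,t_+]$ with $Y(t')\le\delta$. The shifted state at time $t'$ belongs to $\cK$. After rescaling, $\cN\le2M/\Lambda$ and $\cN_2\le2h^5/\Lambda$. The last condition for being prepared is clearly inherited. So the assertion holds for small $h$, which is a contradiction.
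\end{proof}

\subsection{Proof of Theorem \ref{mr}}

Fix $h$ and $\eta$ as in Proposition \ref{p-step}, and define the coefficients by \eqref{coeff}. Constants may now depend on all parameters.

\emph{Iteration.} Consider a prepared solution with $n=0$. Applying Proposition \ref{p-step} repeatedly, we obtain times $0=t_0<t_1<\dots<T$ with
\[
2\lambda^{-n}\le t_{n+1}-t_n\le3\lambda^{-n}.
\]
Their limit $T^*$ is less than $4$. For $t\in[t_n,t_{n+1}]$, the difference $T^*-t$ is comparable to $\ell_n^2$, and undoing the rescalings gives
\begin{equation}\label{rates}
\int_{\Sigma_n}u_1(t)\ge c\,\ell_n,\qquad\|u(t)\|_2^2\le C\ell_n^{-1}.
\end{equation}
By H\"older's inequality, $\|u_1(t)\|_p\ge c\,\ell_n^{3/p-2}$. In particular, $\|u_1(t)\|_2\to\infty$ as $t\to T^*$. Since $u$ is continuous in $L^2$ on $[0,T[$, we conclude that $T=T^*<4$.

\emph{Initial values.} A perturbation $f$ of $u_1$ changes the charges of stage $j$ by at most $C\ell_j^{1/2}\|f\|_{L^2(\Sigma_j)}$. Hence all non-negative initial values in an $L^2$-neighbourhood $\mathcal U_0$ of \eqref{init} satisfy the first condition for being prepared. A solution starting in $\mathcal U_0$ therefore has $T\le4$, and it satisfies \eqref{rates} if it is unbounded in $L^2$.

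\emph{Return to \eqref{vR}.} Let $\Omega=\B_{\bar\rho\ell_k}$. For a solution of \eqref{vR} on $\Omega$, the functions
\[
\ell_k^2\,u\bigl(\ell_k^2t,\ell_k\Psi(x)\bigr),\qquad\varphi\bigl(\ell_k^2t,\ell_k\Psi(x)\bigr)
\]
solve \eqref{dev} on $\B_1$, by Lemma \ref{l-map} and \eqref{coeff}. By Assumption \ref{a-data}, the new boundary density and doping are bounded by $CK\ell_k^2$. In terms of the new unknowns, the new recombination term is bounded by
\[
CK\bigl(\ell_k^4+\ell_k^2(u_1+u_2)+\ell_k(|J_1|+|J_2|)\bigr).
\]
So \eqref{small} holds if $k$ is large. The first two assertions follow, with $T_0=4\ell_k^2$ and with $\mathcal U$ the set corresponding to $\mathcal U_0$.

\emph{The case $r=0$.} By Lemma \ref{l-pot}, $\|\nabla\varphi\|_6\le C\|d+u_1-u_2\|_2$. Moreover,
\[
\|u_k\nabla\varphi\|_2\le C\|u_k\|_2^{1/2}\|u_k\|_{H^1}^{1/2}\|\nabla\varphi\|_6 .
\]
Map a pair of densities to the solution of the linear continuity equations with its potential. This solution is non-negative. By the energy estimate and the two inequalities above, the map is a contraction on a ball of $C([0,\tau];L^2)^2$, where $\tau>0$ depends only on a bound for $\|u(0)\|_2$. So there is a unique maximal solution, and it is either global or unbounded in $L^2$. For $u(0)\in\mathcal U$ it cannot be global. \qed

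\begin{proof}[Proof of Corollary \ref{c-DR}]
The domain is a ball, the whole boundary is a Dirichlet contact, and the data are constant. Lemma \ref{l-iso} is the remaining assumption on the device. For the smooth pair in $\mathcal U$, the functions $\Phi_k-\log\nu$ belong to $W^{1,q}_0$. The space of initial values in \cite{DR} is dense in $(W^{1,q}_0)^2$, and the densities depend continuously on the quasi Fermi levels by \cite[Theorem 4.5]{DR}. So some admissible initial value has densities in $\mathcal U$. The corresponding solution in \cite{DR} is positive and continuous with values in $W^{1,q}$. It is thus a solution in the sense of Definition \ref{d-sol}, and it cannot exist beyond $T_0$.
\end{proof}

\subsection{Concluding remarks}

The second carrier species is only a perturbation in our proof. Omitting $u_2$ and \eqref{N2} gives the same result for the unipolar system, in which all particles repel each other.

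The matrix-valued coefficients arise only from Lemma \ref{l-map}. System \eqref{dev} is itself a van Roosbroeck system, with carrier densities $mu_k$ and effective density of states $m$. So if a variable density of states is admitted, as is usual for heterostructures, blow-up occurs with scalar coefficients.

The example is not a model of a real device. Its material contrast is enormous and not explicit, and its structure accumulates at one point. We do not know whether blow-up can occur with finitely many homogeneous materials, with constant anisotropic tensors, or with scalar coefficients and a constant density of states. Theorem \ref{mr} shows that a global result in any of these cases has to use more than boundedness, ellipticity, the free energy and $W^{1,q}$-regularity with $q>3$.

\end{document}
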